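\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{point}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Fr}{Fr}
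\DeclareMathOperator{\hgt}{ht}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\into}{\hookrightarrow}
\newcommand{\an}{\mathrm{an}}
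\newcommand{\rig}{\mathrm{rig}}

\begin{document}

\title{Uniformizing the Moduli Stacks of Global $\FG$-Shtukas\\ Beyond Good Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Arasteh Rad and Hartl uniformized the formal neighborhood of an isogeny class of global $\FG$-shtukas by Rapoport--Zink spaces. Such a theorem only reaches the points with good reduction. We uniformize all points. Every point of the rigid analytic moduli stack lies in a canonical open substack which is a quotient of copies of a local moduli space. For parahoric $\FG$ this local space is the generic fiber of a Rapoport--Zink space, also at points of bad reduction. At infinite level away from the legs the uniformization is no longer partial: the entire moduli functor on rigid analytic spaces is represented by a disjoint union of these local spaces. The legs are allowed to collide. The main ingredient is a constancy theorem for analytic families of Frobenius modules whose torsion is trivial at infinitely many places.
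\end{abstract}

\tableofcontents

\section{Introduction}

Drinfeld \cite{Dri74} described the whole analytic moduli space of Drinfeld modules at $\infty$ as a union of quotients of his upper half space. For general shtukas, as for Shimura varieties \cite{RZ}, the known uniformization theorems are partial. Let $C$ be a smooth projective geometrically irreducible curve over $\BF_q$, and let $\FG$ be a smooth affine group scheme over $C$ with connected fibers. A global $\FG$-shtuka over $S$ is a $\FG$-torsor $\CG$ on $C_S$ with an isomorphism $\tau\colon\sigma^*\CG\dashrightarrow\CG$ away from $n$ legs $s_i\in C(S)$. Suppose that the generic fiber of $\FG$ is reductive and that the legs lie infinitesimally near pairwise different places. Then Arasteh Rad and Hartl \cite[Theorem~7.11]{AH21} identify the completion of the moduli stack along an isogeny class in the special fiber with a quotient of copies of a product of Rapoport--Zink spaces.

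The moduli stacks are in general not proper. A shtuka over a complete valued field may therefore have bad reduction, and then it lies in the generic fiber of none of these formal completions. The purpose of this article is to remove this restriction and to uniformize the entire analytic moduli space.

Fix a complete algebraically closed non-archimedean field $K\supset\BF_q$ and a non-empty finite set $\Sigma$ of places of $C$. Let $\sX_D$ be the rigid analytic stack over $K$ of global $\FG$-shtukas which are bounded by a given bound, have their legs in the residue discs at $\Sigma$, and carry a level structure along a finite subscheme $D\subset C\smallsetminus\Sigma$. Several legs may lie in the same disc. Put $\sX_\infty:=\varprojlim\sX_D$, viewed as a functor on rigid analytic spaces, and let $H_D\subset\FG(\BA^\Sigma)$ be the principal congruence subgroup.

A point with bad reduction has no isogeny class in the special fiber. As a substitute we call two shtukas over $K$ \emph{analytically isogenous} if they become isomorphic over the completion $\CH_K$ of the function field $K(C)$ for the Gauss norm. Let $I_x$ be the automorphism group of a shtuka $x$ over $\CH_K$. The restriction of $x$ to the boundary of the residue discs at $\Sigma$ defines a moduli space $\CM_x$ of analytic local shtukas; see Definition~\ref{DefLocal}. Theorems~\ref{ThmRZ} and \ref{ThmMain} give the following.

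\begin{theorem}\label{ThmIntro}
\begin{enumerate}
\item For every $x\in\sX_D(K)$ there is an open immersion
\[
\Theta_x\colon\ \bigl[I_x\backslash\bigl(\CM_x\times\FG(\BA^\Sigma)/H_D\bigr)\bigr]\ \into\ \sX_D .
\]
The $K$-points of its image $\sU_x$ form the analytic isogeny class of $x$.
\item Let $x$ run through the analytic isogeny classes, and view $\FG(\BA^\Sigma)$ as a discrete set. There is a $\FG(\BA^\Sigma)$-equivariant isomorphism of functors on rigid analytic spaces
\[
\coprod_x\ I_x\backslash\bigl(\CM_x\times\FG(\BA^\Sigma)\bigr)\ \isoto\ \sX_\infty .
\]
In particular $\sX_\infty$ is representable, by a disjoint union of copies of the $\CM_x$.
\item If the generic fiber of $\FG$ is reductive, then $\CM_x$ contains the generic fiber of a Rapoport--Zink space as an open subspace. The two are equal if $\FG$ is parahoric at $\Sigma$.
\end{enumerate}
\end{theorem}

When $x$ comes from the special fiber, (a) and (c) give back the generic fiber of the morphism of Arasteh Rad and Hartl; see Remark~\ref{RemAH}. Already for Drinfeld shtukas of rank two there are infinitely many classes without a single point of good reduction; see Example~\ref{ExBad}. For such classes the statement is necessarily analytic rather than formal. We do not claim equality in (c) for non-parahoric groups.

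Part (b) does not follow from (a). Disjoint open subsets which contain all $K$-points need not be a covering, as the residue discs of the closed unit disc show. One has to prove that a connected affinoid over which the level structures exist cannot meet two classes. This is the content of Theorem~\ref{ThmConst}, the central result of the article, which is in the spirit of the Tate conjecture for $t$-motives \cite{Tag95}. It also shows that the $\sU_x$ are optimal: a connected rigid space maps into one $\sU_x$ if and only if the tower of level structures splits over an \'etale covering of it (Corollary~\ref{CorMax}).

Let us describe the closest earlier work. Hartl and Xu \cite{HX} extended the formal uniformization to pairs of colliding legs. Li-Huerta \cite{LH23} constructed an \'etale analytic uniformization morphism for the trivial isogeny class with any number of colliding legs. In \cite[Theorems~B and D]{LH26} he expressed the v-stack of global shtukas, for reductive groups, as a fiber product of local shtukas with a function field Igusa stack, and he determined the semistable locus of the latter. On the level of v-stacks this covers the basic classes in (a). Our Proposition~\ref{PropGlue} is a rigid analytic form of the gluing which underlies his fiber product. To our knowledge the open immersions at points of bad reduction and the isomorphism (b) are new.

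Analytic isogenies generalize the rigid analytic trivializations of Anderson \cite{And86}. B\"ockle and Hartl \cite{BH} studied these in families and proved that the uniformizable locus is open. Proposition~\ref{PropEtale} is a variant of their results, and Lemma~\ref{LemOver} is a variant of \cite[Proposition~3.1.3]{ABP}. Lemma~\ref{LemSub} is modeled on the degenerations of Frobenius modules over discretely valued fields studied by Drinfeld \cite{Dri89} and Gardeyn \cite{Gar}. Part (c) rests on two theorems of Ansch\"utz \cite{Ans19,Ans22}. Its proof follows the idea of Fargues's equivalence between shtukas and Breuil--Kisin--Fargues modules; see \cite{SW}, and also \cite{HV}.

\subsection*{Notation and Conventions}

The curve $C$, the group $\FG$ and the set $\Sigma$ are as above. We write $Q$ for the function field of $C$ and $\BF_v$ for the residue field of a place $v$. Furthermore:

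\medskip\noindent
\begin{tabular}{@{}lp{0.76\textwidth}@{}}
$A$ & is the ring $\Gamma(C\smallsetminus\Sigma,\CO_C)$,\\
$\BO^\Sigma\subset\BA^\Sigma$ & are the integral adeles and the adeles away from $\Sigma$,\\
$H_D$ & is $\ker\bigl(\FG(\BO^\Sigma)\to\FG(\CO_D)\bigr)$, and $H_\infty:=\{1\}$,\\
$t\in A$ & has polar divisor $e\cdot\Sigma$ for some $e>0$, so $A$ is finite free over $\BF_q[t]$,\\
$z\in Q$ & is a uniformizer at all places in $\Sigma$, and $\BF_\Sigma:=\prod_{\nu\in\Sigma}\BF_\nu$,\\
$\hat A_B$ & is $(\BF_\Sigma\otimes_{\BF_q}B)[\![z]\!]$ for an $\BF_q$-algebra $B$,\\
$\CO_K\supset\Fm_K\ni\pi$ & are the valuation ring of $K$, its maximal ideal and a non-zero element,\\
$k\subset\CO_K$ & is a subfield mapping isomorphically onto $\CO_K/\Fm_K$; it contains $\Fb$.
\end{tabular}

\medskip\noindent
The endomorphism $\sigma$ is the identity on $C$ and the $q$-th power map on coefficients. Rigid spaces are adic spaces locally of finite type over $K$; see \cite{Hub}. Every non-empty open subset of a rigid space contains a $K$-point. A \emph{model} of an affinoid $K$-algebra $B$ is a ring of definition $B_0\subset B$ which is topologically of finite type over $\CO_K$. It defines a norm on $B$. We put
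\[
\BT_B:=A\hot_{\BF_q}B=A\otimes_{\BF_q[t]}B\langle t\rangle .
\]

\section{Frobenius Modules over Tate Algebras}\label{SecTate}

\begin{definition}
A \emph{$\sigma$-module} over a ring $\Lambda$ with an endomorphism $\sigma$ is a finite projective module $N$ with a $\sigma$-linear map $\phi\colon N\to N$ whose linearization is bijective. We write $N^\phi$ for the invariants, and call $N$ \emph{trivial} if it has a basis of invariants.
\end{definition}

Morphisms $N\to N'$ are the invariants of the $\sigma$-module $\Hom_\Lambda(N,N')$. We often write $N$ as a direct summand of $\Lambda^r$ and extend $\phi$ by zero. Then $\phi=\Phi\sigma$ for a matrix $\Phi$, and $N^\phi=\{f\in\Lambda^r\colon f=\Phi\sigma(f)\}$.

For a field $L\supset\BF_q$, the $\sigma$-modules over $\BF_v\otimes L$ are equivalent to the finite dimensional continuous $\BF_v$-representations of the absolute Galois group of $L$ (Lang's theorem). So subquotients of trivial modules are trivial. If $L$ is algebraically closed, every such module is trivial and $1-\phi$ is surjective on it.

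\begin{lemma}\label{LemContr}
Let $E$ be a complete ultrametric normed group with an additive endomorphism $\phi$ satisfying $|\phi h|\le c|h|^q$. Let $\epsilon>0$ with $c\epsilon^{q-1}<1$. Then $1-\phi$ is an isometry of the ball of radius $\epsilon$, with inverse $\sum_j\phi^j$. If $E'\subset E$ is a closed $\phi$-stable subgroup, then every invariant at distance less than $\epsilon$ from $E'$ lies in $E'$.
\end{lemma}

\begin{proof}
The map $\phi$ is a strict contraction on the ball. If $f=f'+h$ is invariant with $f'\in E'$ and $|h|<\epsilon$, then $h=-\sum_j\phi^j(1-\phi)f'\in E'$.
\end{proof}

For an affinoid algebra $B$ and $\theta\in|K^\times|$ with $\theta\ge1$, let $\CR_\theta(B)$ be the ring of series $\sum_{i\in\mathbb Z}b_iz^i$ with bounded coefficients $b_i\in\BF_\Sigma\otimes B$ such that $|b_{-i}|\theta^i\to0$ for $i\to\infty$. It is complete for the norm $\sup_i|b_i|\theta^{\max(0,-i)}$.

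\begin{lemma}\label{LemOver}
Let $\Lambda_\theta$ denote either $B\langle t/\theta\rangle$ or $\CR_\theta(B)$. Let $\Phi$ be an $r\times r$ matrix over $\Lambda_{\theta_0}$ with $\theta_0>1$. Then every solution $f\in\Lambda_1^r$ of $f=\Phi\sigma(f)$ lies in $\Lambda_\theta^r$ for some $\theta>1$.
\end{lemma}

\begin{proof}
Lemma~\ref{LemContr} applies to $\phi=\Phi\sigma$ on $\Lambda_\theta^r$, with the same $\epsilon$ for all $1\le\theta\le\theta_0$. Choose $f_0\in\Lambda_{\theta_0}^r$ with $|f-f_0|_1<\epsilon$. Then $h:=(\phi-1)f_0=(1-\phi)(f-f_0)$ lies in $\Lambda_{\theta_0}^r$ and $|h|_1<\epsilon$. So $|h|_\theta<\epsilon$ for some $\theta>1$, and $f-f_0=\sum_j\phi^jh$ converges in $\Lambda_\theta^r$.
\end{proof}

\begin{proposition}\label{PropEtale}
Let $N$ be a $\sigma$-module over $\BT_B$. The functor $F\colon B'\mapsto(N\otimes\BT_{B'})^\phi$ on affinoid $B$-algebras is represented by a rigid space which is separated and \'etale over $\Spa B$. Its formation commutes with extension of $K$.
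\end{proposition}

\begin{proof}
View $N$ as a direct summand of $B\langle t\rangle^r$ and expand in powers of $t$. Then $F(B')$ is the set of null sequences $(f_1,f_2,\ldots)$ in $B'$ with
\begin{equation}\label{EqSystem}
f_i=\sum_ja_{ij}f_j^q\qquad\text{for all }i .
\end{equation}
The $a_{ij}\in B$ are bounded, and they tend to $0$ for fixed $j$ and $i\to\infty$. Choose a model $B_0$ and $0\ne\varpi\in\Fm_K$ with all $\varpi a_{ij}\in B_0$. Let $F_m\subset F$ be the subfunctor on which the $\varpi^mf_j$ for $j\le m$ and the $\varpi^{-2}f_j$ for $j>m$ are power-bounded. Then $F$ is the increasing union of the $F_m$.

Choose $m'\ge m$ with $a_{ij}\varpi^{-qm}\in\varpi^2B_0$ for $j\le m$ and $i>m'$. Let $P_0$ be the ring of restricted power series over $B_0$ in the variables $\varpi^mf_j$ for $j\le m$ and $\varpi^{-2}f_j$ for $m<j\le m'$. We have $lq-1>l$ for $l\ge2$. So the equations \eqref{EqSystem} with $i>m'$ define a contraction on the null sequences $(f_i)_{i>m'}$ in $\varpi^2P_0$, and they have a unique solution there. Given a point of $F_m(B')$, some model of $B'$ contains the image of $P_0$ and all $\varpi^{-2}f_j$ with $j>m$. Uniqueness over this model shows that its tail $(f_i)_{i>m'}$ is the image of the universal one. Hence $F_m$ is the affinoid cut out in $\Spa P_0[1/\pi]$ by the first $m'$ equations. Only finitely many of the inequalities defining $F_m$ are not automatic on $F_{m+1}$. So $F_m\subset F_{m+1}$ is an affinoid subdomain, and $F$ is a separated rigid space. This construction commutes with extension of $K$.

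If $J\subset B'$ is an ideal with $J^2=0$, then $\sigma$ factors through $B'/J$. So a solution $\bar f$ modulo $J$ has the unique lift $\Phi\sigma(\bar f)$, and $F$ is \'etale.
\end{proof}

For a $k$-vector space $E$ we put $E\hot_kK:=\varprojlim_m E\otimes_k(K/\pi^m\CO_K)$. This is a Banach space in which every $k$-basis of $E$ is orthonormal. The functor $-\hot_kK$ commutes with arbitrary intersections of subspaces, because tensor products over $k$ do. If $E$ is a field, every non-zero element of $E\hot_kK$ has the form
\begin{equation}\label{EqUnit}
c\,g\,(1+h)\qquad\text{with }c\in K^\times,\ g\in E^\times,\ |h|<1 .
\end{equation}
So $E\hot_kK$ is then a complete field with residue field $E$ and value group $|K^\times|$.

For a field $\kappa\supset k$ we write $\kappa(C)$ for the function field of $C_\kappa$ and put
\[
L:=\kappa\hot_kK,\qquad \CH_L:=\kappa(C)\hot_kK .
\]
On $\CH_L$ we have $|\sigma(g)|=|g|^q$. For $\kappa=k$ we obtain the Gauss completion $\CH_K$ of $K(C)$, which contains $\BT_K=(A\otimes k)\hot_kK$. Let $\Fr$ be the permutation of the closed points of $C_\kappa$ induced by the Frobenius of $C(\bar\kappa)$. It maps the poles of $g\in\kappa(C)$ onto the poles of $\sigma(g)$. For a set $P$ of closed points let $\Lambda(P)\subset\kappa(C)$ be the ring of functions with poles only in $P$.

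\begin{lemma}\label{LemSpread}
Assume that $\Fr(P)=P$ and that $P$ contains the points above $\Sigma$. Let $\Phi$ be an $r\times r$ matrix over $\Lambda(P)\hot_kK$ and let $f\in\CH_L^r$ satisfy $f=\Phi\sigma(f)$. Then $\alpha f\in(\Lambda(P)\hot_kK)^r$ for some $0\ne\alpha\in A$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be as in Lemma~\ref{LemContr}. Choose a finite set $P'$ such that $f$ has distance less than $\epsilon$ from $(\Lambda(P')\hot_kK)^r$. Put $P_m:=P\cup\bigcup_{j\ge m}\Fr^j(P')$. By Lemma~\ref{LemContr} the entries of $f$ lie in $\Lambda(P_0)\hot_kK$. Since $f=\phi^mf$, they lie in every $\Lambda(P_m)\hot_kK$, and hence in $\Lambda(\bigcap_mP_m)\hot_kK$.

The set $\bigcap_mP_m$ is the union of $P$ with finitely many periodic points of $\Fr$. A periodic point comes from $C(\Fb)$. So $f$ has entries in $\Lambda(P)[1/\alpha]\hot_kK$ for some $0\ne\alpha\in A$. As $|\alpha|=1$, the distance of $\alpha^mf$ from $(\Lambda(P)\hot_kK)^r$ tends to zero. The vector $\alpha^mf$ is invariant, so Lemma~\ref{LemContr} finishes the proof.
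\end{proof}

\section{The Constancy Theorem}\label{SecConst}

\begin{theorem}\label{ThmConst}
Let $B$ be a connected affinoid algebra, let $p$ be a $K$-point of $\Spa B$, and let $N$ be a $\sigma$-module over $\BT_B$ with fiber $N_p$ over $\BT_K$. Assume that $N(v):=N/vN$ is trivial for infinitely many places $v\notin\Sigma$. Then $N^\phi\to N_p^\phi$ is bijective.
\end{theorem}

We first prove that $N$ becomes constant over the fields $\CH_L$ attached to the generic points of the reduction of $B$. After that we return to $B$.

\begin{point}\label{PtSplit}
Fix an infinite set $\Omega$ of places outside $\Sigma$. The letter $a$ denotes points of $C(\Fb)$ above $\Omega$, and $a':=\Fr(a)$. Let $\kappa/k$ be a finitely generated field and let $L=\kappa\hot_kK$. For a finite set $S\supset\Sigma$ of places let $\CO_{S,\kappa}\subset\kappa(C)$ be the ring of functions which are regular at all points of $(C\smallsetminus S)(\Fb)$. It is $\sigma$-stable. By \eqref{EqUnit} the union
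\[
\CF_L:=\bigcup_S\ \CO_{S,\kappa}\hot_kK\ \subset\ \CH_L
\]
is a field with residue field $\kappa(C)$. For $g\in\CF_L$ and almost all $a$ the value $g(a)\in L$ is defined and satisfies
\[
|g(a)|=|g|,\qquad \sigma(g)(a')=g(a)^q .
\]
So a $\sigma$-module $V$ over $\CF_L$ has a fiber $V(v)$ over $\BF_v\otimes L=\prod_{a|v}L$ for almost all $v$. We call $V$ \emph{split} if $V(v)$ is trivial for almost all $v\in\Omega$. We call it \emph{constant} if it arises by base change from $\CF_K$. Subquotients of split modules are split.

Choose a basis of $V$, with maximum norm $|\cdot|$. Write $\phi=\Phi\sigma$ and $c=\max(|\Phi|,|\Phi^{-1}|)$. Then $c^{-1}|h|^q\le|\phi h|\le c|h|^q$. Therefore $\|h\|:=\lim_m|\phi^mh|^{1/q^m}$ exists, and
\begin{equation}\label{EqCanon}
c^{-1/q^m}\,|\phi^mh|^{1/q^m}\ \le\ \|h\|\ \le\ c^{1/q^m}\,|\phi^mh|^{1/q^m}.
\end{equation}
This \emph{canonical norm} is independent of the basis and satisfies $\|\phi h\|=\|h\|^q$. The same definition applies over $\CH_L$ and to the fibers $V(v)$. Since \eqref{EqCanon} holds with the same $c$ for almost all fibers, $\|h(v)\|$ tends to $\|h\|$ as $v$ leaves all finite sets.
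\end{point}

\begin{lemma}\label{LemSub}
Every split $V\ne0$ contains a submodule $\bar V\otimes_{\kappa(C)}\CF_L$, where $\bar V\ne0$ is a $\sigma$-module over $\kappa(C)$. In particular, every $\sigma$-module over $\CF_K$ is a successive extension of modules which come from $k(C)$.
\end{lemma}

\begin{proof}
Vectors whose norms lie in different cosets of $|K^\times|$ are linearly independent. So only finitely many cosets occur, and for $h\neq0$ we get $\|h\|^{q^i-q^j}\in|K^\times|$ for some $i\ne j$. As $|K^\times|$ is divisible, $\|h\|\in|K^\times|$. Hence
\[
\bar V:=\{\|h\|\le1\}\big/\{\|h\|<1\}
\]
is a non-zero vector space over $\kappa(C)$. Lifts of linearly independent vectors are orthonormal, so $\dim\bar V\le\dim V$. The map $\phi$ induces a $\sigma$-linear endomorphism of $\bar V$.

Let $(e_j)$ be a basis of $\kappa$ over $\kappa^q$. It is also a basis of $\kappa(C)$ over $\sigma(\kappa(C))$, and $|\sum e_jl_j^q|=\max|l_j|^q$ for $l_j\in L$. We claim that
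\begin{equation}\label{EqIsom}
\textstyle\bigl\|\sum_je_j\,\phi(h_j)\bigr\|=\max_j\|h_j\|^q\qquad\text{for all }h_j\in V .
\end{equation}
In a trivial fiber $V(v)$ this holds, because there the canonical norm is the maximum norm for a basis of invariants. Passing to the limit over $v\in\Omega$ gives \eqref{EqIsom}. It follows that the linearization of $\phi$ on $\bar V$ is injective, hence bijective.

Let $\bar\Phi$ be the matrix of $\phi$ in a basis of $\bar V$, and let $M$ be a matrix whose columns lift this basis to $V$. Measure such matrices by the largest canonical norm of a column. The additive operator $\psi(M):=\Phi\sigma(M)\bar\Phi^{-1}$ satisfies $\|\psi(M')\|\le\|M'\|^q$ for all $M'$, and $\|\psi(M)-M\|<1$. So $\psi^m(M)$ converges, with entries in one fixed ring $\CO_{S,\kappa}\hot_kK$. The limit is fixed by $\psi$ and still lifts the basis. It defines the embedding.

For $\kappa=k$ every $V$ is split, and the last assertion follows by induction.
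\end{proof}

\begin{point}\label{PtHeight}
In the next three lemmas we may assume $\kappa\ne k$. Choose a normal projective variety $X$ over $k$ with function field $\kappa$ and a finite surjection $X\to\BP^l$. For a $k$-vector space $E$ and $g\in\kappa\otimes_kE$, the polar divisor of $g$ is the supremum of the polar divisors of its coordinates. Let $\hgt(g)$ be the degree of the direct image of this divisor in $\BP^l$. The height of a sum or a product is at most the sum of the heights. Moreover $\hgt(g^q)=q\hgt(g)$ and $\hgt(1/g)=\hgt(g)$ for $g\in\kappa^\times$. Write $g\in\kappa(C)$ as a quotient of elements of $A\otimes\kappa$. Then we see that $\hgt(g(a))$ is bounded independently of $a$.

Given finitely many elements of $\kappa(C)$, choose a smooth point $o\in X(k)$ such that they are regular at the generic point of $\{o\}\times C$. Choose local coordinates $w=(w_1,\ldots,w_l)$ at $o$. For large $S$ the given elements have Taylor expansions in $\CO_{S,k}[\![w]\!]$. These are compatible with $\sigma$, where $\sigma(w_i)=w_i^q$, and with evaluation at almost all $a$.
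\end{point}

\begin{lemma}\label{LemRational}
Let $g\in\CO_{S,k}[\![w]\!]$. Assume that for infinitely many $a$ the series $g(a)$ is the expansion of an element of $\kappa$ of height at most $m$. Then $g\in\kappa(C)$. There is an integer $m'$, depending on $m$ and $o$ but not on $g$, such that $g=0$ if $g$ has no terms of degree at most $m'$.
\end{lemma}

\begin{proof}
Embed $E_m:=\Gamma(X,\CO(m))$ into $\CO_{X,o}$ by a local trivialization. Every function of height at most $m$ is a quotient of two elements of $E_m$. Indeed, as denominator we may take a form of degree $m$ which vanishes on the direct image of the polar divisor.

Let $\beta_1,\ldots,\beta_N$ be a basis of $E_m$. The $2N$ series $\beta_i,\,g\beta_i$ become linearly dependent over $k$ at infinitely many $a$. So all $2N\times2N$ minors of their matrix of coefficients vanish, and they are linearly dependent over $k(C)$. As the $\beta_i$ are independent over $k(C)$, the series $g$ is a quotient of two elements of $E_m\otimes_kk(C)$.

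For $m'$ take the largest order of vanishing at $o$ of a non-zero element of $E_m$. If $g$ has no terms of degree at most $m'$, then $g(a)=0$ for infinitely many $a$, and so $g=0$.
\end{proof}

\begin{lemma}\label{LemDescend}
Let $\bar V$ be a $\sigma$-module over $\kappa(C)$ such that $\bar V\otimes\CF_L$ is split. Then $\bar V$ comes from $k(C)$.
\end{lemma}

\begin{proof}
Let $\bar\Phi$ be the matrix of $\phi$. Apply \ref{PtHeight} to the entries of $\bar\Phi^{\pm1}$, and let $\Phi_0$ be the constant term of $\bar\Phi$. There is a unique matrix $g$ over $\CO_{S,k}[\![w]\!]$ with constant term $1$ and
\[
g=\bar\Phi\,\sigma(g)\,\Phi_0^{-1}.
\]
It suffices to show that $g$ has entries in $\kappa(C)$.

The invariants of $\bar V(v)\otimes_\kappa L$ are the $L$-points of a finite \'etale $\kappa$-scheme. The field $\kappa$ is algebraically closed in $L$, because it maps onto the residue field of $L$. So for almost all $a$ there are invertible matrices $\Psi_a$ over $\kappa$ with $\Psi_{a'}=\bar\Phi(a')\,\sigma(\Psi_a)$. This gives $q\hgt(\Psi_a)\le\hgt(\Psi_{a'})+c$ with $c$ independent of $a$. Taking the maximum over a Frobenius orbit yields $\hgt(\Psi_a)\le c/(q-1)$.

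The same argument, with $c=0$, applies to the pole order of $\Psi_a^{\pm1}$ along a prime divisor through $o$. So $\Psi_a^{\pm1}$ is regular at $o$. The matrices $\Psi_a\Psi_a(o)^{-1}$ have constant term $1$ and satisfy the same recursion as the $g(a)$. Hence they equal $g(a)$, and Lemma~\ref{LemRational} applies.
\end{proof}

\begin{lemma}\label{LemExt}
Let $W$ be a $\sigma$-module over $\CF_K$ and put $W_L:=W\otimes\CF_L$. Let $h\in W_L$ satisfy $h(v)\in(1-\phi)W_L(v)$ for almost all $v\in\Omega$. Then $h\in W+(1-\phi)W_L$.
\end{lemma}

\begin{proof}
Since $1-\phi$ is surjective on $W(v)$, the hypothesis only depends on $h$ modulo $W+(1-\phi)W_L$.

Let $0\to W'\to W\to W''\to0$ be exact and assume the lemma for $W'$ and $W''$. Using it for $W''$ we reduce to $h\in W'_L$. Write $h(v)=(1-\phi)u$. The image of $u$ in $W''_L(v)$ is invariant. So it lies in $W''(v)$ and lifts to an invariant of $W(v)$. After subtracting this lift we have $u\in W'_L(v)$, and the lemma for $W'$ applies.

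By Lemma~\ref{LemSub} we may therefore assume that $\phi=\Phi_0\sigma$ with $\Phi_0\in\GL_r(k(C))$. Then vectors of norm less than $1$ lie in $(1-\phi)W_L$, by the geometric series. So we may assume $h\in\kappa(C)^r\otimes_kK$, and it suffices to solve $(1-\phi)u=h$ in $\kappa(C)^r\otimes_kE$, where $E:=K/\Fm_K$. Note that $\sigma$ is a semilinear bijection of $E$. Choose $o$ and $S$ for $h$ and $\Phi_0^{\pm1}$ as in \ref{PtHeight}. After subtracting $h(o)\in W$ the expansion of $h$ has no constant term. Then
\[
u:=\sum_{j\ge0}\phi^jh\ \in\ (\CO_{S,k}\otimes_kE)^r[\![w]\!]
\]
is a formal solution. We show that it lies in $\kappa(C)^r\otimes_kE$.

We have $L/\{|l|<1\}=\kappa\otimes_kE$. So the hypothesis gives $u_a\in\kappa^r\otimes_kE$, for almost all $a$, with
\[
u_{a'}-\Phi_0(a')\,\sigma(u_a)=h(a') .
\]
The map $\sigma$ preserves $k$-linear independence in $E$. Hence it multiplies polar divisors on $\kappa^r\otimes_kE$ by $q$. As in Lemma~\ref{LemDescend}, the $u_a$ have height bounded by some $m$ and are regular at $o$. After subtracting $u_a(o)$ they have no constant term and still solve the equations. So their expansions are the $u(a)$.

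By Lemma~\ref{LemRational} we get $\lambda(u)\in\kappa(C)^r$ for every $k$-linear form $\lambda\colon E\to k$. The terms of $u$ of degree at most $m'$ only involve a finite dimensional subspace $E_0\subset E$. By the same lemma $\lambda(u)=0$ whenever $\lambda(E_0)=0$. Thus $u\in\kappa(C)^r\otimes_kE_0$.
\end{proof}

\begin{proposition}\label{PropSplitConst}
Every split $\sigma$-module $V$ over $\CF_L$ is constant.
\end{proposition}

\begin{proof}
Let $V\neq 0$. By Lemmas~\ref{LemSub} and \ref{LemDescend} it has a constant submodule $V_{1,L}\ne0$. By induction on the dimension the quotient is a constant module $V_{2,L}$. The extension is described by an element $h\in W_L$ modulo $(1-\phi)W_L$, where $W=\Hom(V_2,V_1)$. If $V(v)$ is trivial, the extension splits at $v$. So Lemma~\ref{LemExt} allows us to take $h\in W$.
\end{proof}

\begin{lemma}\label{LemShilov}
A reduced affinoid algebra $B$, with its supremum norm, embeds isometrically into a finite product of fields $L_j=\kappa_j\hot_kK$ with $\kappa_j/k$ finitely generated.
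\end{lemma}

\begin{proof}
As $K$ is algebraically closed, the ring $B^\circ$ of power-bounded elements is a model, and $\tilde B=B^\circ/\Fm_KB^\circ$ is reduced; see \cite[\S\,6.4.3]{BGR}. Choose $g\in B^\circ$ whose image in $\tilde B$ is not a zero divisor and for which $\tilde B[1/g]$ is smooth over $k$. The ideal generated by $\Fm_K$ is nil modulo $\pi$. So by smoothness the reduction map $B^\circ\langle1/g\rangle\to\tilde B[1/g]$ has a section.

The section induces a map $\tilde B[1/g]\hot_k\CO_K\to B^\circ\langle1/g\rangle$. Since the target is topologically finitely generated, this map is surjective modulo some non-zero element of $\Fm_K$, and hence surjective. It is injective because it is injective modulo $\Fm_K$ and the target is $\CO_K$-flat.

Let $\prod\kappa_j$ be the total ring of fractions of $\tilde B$. The resulting map $B^\circ\to\prod\kappa_j\hot_k\CO_K$ is injective modulo $\Fm_K$, hence isometric.
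\end{proof}

We will use that a $K$-Banach space of countable type is isomorphic to $K^m$ or to the space of null sequences, and that its closed subspaces have closed complements; see \cite[\S\,10]{Sch}. Affinoid algebras $B$ are of countable type, so $-\hot_KB$ is exact on Banach spaces.

\begin{proof}[Proof of Theorem~\ref{ThmConst}]
By Proposition~\ref{PropEtale} the invariants are the sections of a separated \'etale space over the connected space $\Spa B$. So the map is injective, and we may assume that $B$ is reduced.

Write $N\subset\BT_B^r$ and $\phi=\Phi\sigma$. Let $\Omega$ be the set of places at which $N(v)$ is trivial, and let $f_p\in N_p^\phi$. For $v\in\Omega$ there is a unique invariant $f(v)\in N(v)$ whose value at $p$ is $f_p\bmod v$. This gives a family $f=(f(a))_a$ in $B^r$. We have to show that it comes from $\BT_B^r$. We may remove finitely many places from $\Omega$. Let $\ell^\infty$ be the Banach algebra of bounded families $(c_a)_a$ in $K$. Evaluation embeds $\BT_K$ and $\CO_{S,k}\hot_kK$ isometrically into $\ell^\infty$, provided that $S\cap\Omega=\emptyset$.

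\smallskip\noindent
\emph{Step 1: The family $f$ comes from $(\ell^\infty\hot_KB)^r$.}
Let $L=\kappa\hot_kK$ be one of the fields in Lemma~\ref{LemShilov}. By Proposition~\ref{PropSplitConst} there are a $\sigma$-module $V_0=(\CF_K^m,\Phi_0\sigma)$ and an isomorphism $g\colon V_0\otimes\CF_L\isoto N\otimes\CF_L$. As an $r\times m$ matrix it satisfies $g=\Phi\sigma(g)\Phi_0^{-1}$. Choose $S$ such that $\Phi_0^{\pm1}$ has entries in $\CO_{S,k}\hot_kK$. Apply Lemma~\ref{LemSpread} to $P=C(k)\smallsetminus(C\smallsetminus S)(\Fb)$, for which $\Lambda(P)=\CO_{S,k}\otimes_k\kappa$. After enlarging $S$, the entries of $g$ lie in
\[
(\CO_{S,k}\otimes_k\kappa)\hot_kK\ =\ (\CO_{S,k}\hot_kK)\hot_KL .
\]
Shrink $\Omega$ so that it avoids $S$ and every $g(v)$ is an isomorphism. Over $L$ we then have $f(v)=g(v)c(v)$ for an invariant $c(v)$ of $V_0(v)\otimes_KL$. It lies in $V_0(v)$ and satisfies $|c(v)|^{q-1}\le|\Phi_0^{-1}|$. So $c\in(\ell^\infty)^m$, and $f=gc$ comes from $(\ell^\infty\hot_KL)^r$.

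Doing this for all $L_j$, we can write each coordinate of $f$ as a convergent sum $\sum_ic_i\otimes l_i$ with $c_i\in\ell^\infty$ and $l_i\in\prod L_j$. The closed span of $B$ and the $l_i$ is of countable type, so it has a continuous projection onto $B$. This projection fixes all $f(a)$. Applying it to the $l_i$ proves Step~1.

\smallskip\noindent
\emph{Step 2: The image $\bar f$ of $f$ in $((\ell^\infty/\BT_K)\hot_KB)^r$ vanishes.}
It comes from $(E\hot_KB)^r$ for a closed subspace $E\subset\ell^\infty/\BT_K$ of countable type. Identify $E$ with a sequence space, and let $J\subset B$ be the ideal generated by the coordinates of $\bar f$. An ideal $\mathfrak a\subset B$ of finite codimension contains $J$ if and only if $f\bmod\mathfrak a$ lies in $\BT_{B/\mathfrak a}^r$.

Let $\mathfrak n\supset J$ be a maximal ideal. Then $f\bmod\mathfrak n\in\BT_K^r$ is invariant, because all its values are. By Proposition~\ref{PropEtale} it lifts to an invariant over $B/\mathfrak n^i$ for every $i$. The reduction of this lift at $v$ equals $f(v)\bmod\mathfrak n^i$, since both are invariant and agree modulo $\mathfrak n$. Hence $J\subset\mathfrak n^i$ for all $i$, and $JB_{\mathfrak n}=0$.

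So the zero locus of $J$ is open and closed, and it contains $p$. As $B$ is connected, $J$ vanishes at all maximal ideals, that is, $J=0$. Therefore $f\in(\BT_K\hot_KB)^r=\BT_B^r$. It is invariant and has the value $f_p$ at $p$.
\end{proof}

\section{Analytic Moduli of Global and Local Shtukas}\label{SecModuli}

\begin{definition}\label{DefBound}
Fix $R=\Fb[\![\xi_1,\ldots,\xi_d]\!]$ and legs $(s_1,\ldots,s_n)\colon\Spec R\to C^n$ which send the closed point into $\Sigma^n$. Let $\Gamma\subset C_R$ be the sum of their graphs. The Beilinson--Drinfeld Grassmannian over $R$ classifies $\FG$-torsors on the completion along $\Gamma$ with a trivialization outside $\Gamma$. A \emph{bound} is a closed subscheme $Z$ of it which is of finite type over $R$ and stable under the positive loop group. A modification $\tau\colon\CG'\dashrightarrow\CG$ along $\Gamma$ is \emph{bounded by $Z$} if it defines a point of $Z$ after $\CG'$ has been trivialized on the completion, \'etale locally on the base. This is a closed condition.

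We fix $Z$. For a finite subscheme $D\subset C\smallsetminus\Sigma$ let $\Sht_D$ be the stack over $R$ of global $\FG$-shtukas with legs $s_i$, bounded by $Z$, with $D$-level structure.
\end{definition}

The main examples of bounds are the closures of Schubert varieties. In contrast to the formal bounds of \cite{AH21}, ours live over $\Spec R$. This is needed in order to speak of points with bad reduction.

Fix a representation $\FG\into\SL(\CV_0)$ as in \cite[Proposition~2.2]{AH21}, and write $\CV(\CG)$ for the vector bundle of a torsor $\CG$. Since $Z$ is of finite type, there is an $N_Z$ such that the poles of $\CV(\tau)^{\pm1}$ are at most $N_Z\Gamma$ for all bounded $\tau$. By \cite[Theorem~3.15, Corollary~3.16, Remarks~2.9 and 3.17]{AH21}, $\Sht_D$ is therefore a Deligne--Mumford stack, locally of finite type over $R$, with finite diagonal. Moreover $\Sht_\emptyset$ is a union of open substacks each of which becomes a quasi-projective scheme over $R$ for sufficiently large $D$.

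Let $T$ be the open unit polydisc over $K$ with coordinates $\xi_i$. An affinoid algebra $B$ over $T$ is an $R$-algebra, and we put
\[
\sX_D(B):=\Sht_D(B),\qquad\sX_\infty(B):=\varprojlim_D\sX_D(B).
\]

\begin{point}\label{PtCurve}
Let $B$ be an affinoid algebra and let $\theta\in|K^\times|$ with $\theta\ge1$. In $C_B^\an$ consider the affinoid $U_B(\theta):=\{|t|\le\theta\}$, with ring $A\otimes_{\BF_q[t]}B\langle t/\theta\rangle$. Let $\BD_B$ be the union of the residue discs at $\Sigma$. It is the open unit disc over $\BF_\Sigma\otimes B$ with coordinate $z$. For $\theta>1$ these two open subspaces cover $C_B^\an$. They intersect in the annulus $\BD_B(\theta):=\{\theta^{-1/e}\le|z|<1\}$. All three are mapped into themselves by $\sigma$. If $B$ lies over $T$, then $\Gamma$ is contained in $\BD_B$, and it misses $U_B(\theta)$ for $\theta$ close to $1$.

A $\FG$-torsor is the same as a vector bundle $\CV$ with a section of $\Isom(\CV_0,\CV)/\FG$. The latter is open in a scheme which is affine and of finite type over the base; see the proof of \cite[Theorem~2.6]{AH21}. We use this description also on open subspaces of $C_B^\an$. It carries gluing, \'etale descent, relative GAGA \cite{Kop} and Beauville--Laszlo gluing \cite{BL} over from vector bundles to torsors. In particular $\sX_D$ is a stack for the \'etale topology. Above an open substack of $\Sht_D$ which is a quasi-projective scheme, it is represented by the analytification of that scheme over $T$.
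\end{point}

\begin{definition}
Let $y,y'$ be global $\FG$-shtukas over $B$, possibly for two different morphisms $\Spa B\to T$. For an affinoid $B$-algebra $B'$ let $\Isog(y,y')(B')$ be the set of isomorphisms of torsors $y\to y'$ over $\BT_{B'}$ which commute with $\tau$. If $B=K$, an \emph{analytic quasi-isogeny} $y\to y'$ is such an isomorphism over $\CH_K$. The group of analytic quasi-isogenies from $y$ to itself is denoted by $I_y$.
\end{definition}

\begin{proposition}\label{PropIsog}
\begin{enumerate}
\item $\Isog(y,y')$ is represented by a separated \'etale rigid space over $\Spa B$.
\item Every element of $\Isog(y,y')(B)$ extends uniquely to $U_B(\theta)$ for some $\theta>1$.
\item Every analytic quasi-isogeny is defined over $\BT_K[1/\alpha]$ for some $0\ne\alpha\in A$.
\item Let $B$ be connected with a $K$-point $p$, and assume that $y$ and $y'$ admit level structures for all $D$. Then $\Isog(y,y')(B)\to\Isog(y_p,y'_p)(K)$ is bijective.
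\end{enumerate}
\end{proposition}

\begin{proof}
The map $f\mapsto(\CV(f),\CV(f)^{-1})$ embeds the scheme of isomorphisms of torsors as a closed subscheme into the vector bundle
\[
N=\Hom(\CV(y),\CV(y'))\oplus\Hom(\CV(y'),\CV(y)) .
\]
This is a $\sigma$-module on $U_B(\theta)$ for $\theta$ close to $1$. So (b) and (c) follow from Lemmas~\ref{LemOver} and \ref{LemSpread}.

The vanishing of an element of $\BT_{B'}$ is a Zariski closed condition on $\Spa B'$. Hence $\Isog(y,y')$ is closed in the space $F$ attached to $N$ in Proposition~\ref{PropEtale}. It is \'etale, because the equation $f=\tau'\circ\sigma^*f\circ\tau^{-1}$ provides unique lifts along ideals of square zero. This proves (a), and shows that $\Isog(y,y')$ is open and closed in $F$. In (d) every $N(v)$ is trivial, so (d) follows from Theorem~\ref{ThmConst}.
\end{proof}

\begin{definition}\label{DefLocal}
A \emph{boundary datum} $\CE$ is the germ, for $\theta\to1$, of a $\FG$-torsor on $\BD_K(\theta)$ with an isomorphism $\sigma^*\CE\isoto\CE$. For an affinoid algebra $B$ over $T$ let $\CM_\CE(B)$ be the set of isomorphism classes of triples $(\CL,\tau,\delta)$, where
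\begin{itemize}
\item $\CL$ is a $\FG$-torsor on $\BD_B$,
\item $\tau\colon\sigma^*\CL\dashrightarrow\CL$ is an isomorphism outside $\Gamma$, meromorphic along $\Gamma$ and bounded by $Z$,
\item $\delta\colon\CL\isoto\CE_B$ is the germ of an isomorphism on $\BD_B(\theta)$ which commutes with Frobenius.
\end{itemize}
A point $x\in\sX_D(K)$ restricts to a boundary datum $\CE_x$, and we put $\CM_x:=\CM_{\CE_x}$. We write $x_B$ for the constant family over $B$, whose legs are constant.
\end{definition}

\begin{proposition}\label{PropGlue}
Let $x\in\sX_D(K)$, where $D$ is finite or $D=\infty$. Then $\CM_x(B)$ is equivalent to the groupoid of pairs $(y,f)$, where $y\in\sX_D(B)$ and $f\in\Isog(y,x_B)(B)$ respects the level structures. For finite $D$ the morphism $\CM_x\to\sX_D$, $(y,f)\mapsto y$, is representable, separated and \'etale. The functor $\CM_x$ is a separated rigid space, and its formation commutes with extension of $K$.
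\end{proposition}

\begin{proof}
Given $(\CL,\tau,\delta)$, glue $\CL$ on $\BD_B$ to $x_B$ on $U_B(\theta)$ by means of $\delta$, for $\theta$ close to $1$. The Frobenius structures glue as well. By GAGA we obtain a global shtuka $y$ bounded by $Z$, together with an isomorphism $f$ onto $x_B$ over $\BT_B$. We transport the level structure by $f$. Conversely, given $(y,f)$, restrict $y$ to $\BD_B$ and let $\delta$ be the extension of $f$ from Proposition~\ref{PropIsog}(b). The two constructions are inverse to each other. A pair $(y,f)$ has no automorphisms, because $A\otimes B\to\BT_B$ is injective.

Let $D$ be finite. The two level structures and $f$ define a locally constant function with values in the finite group $\FG(\CO_D)$. So the fiber of $\CM_x\to\sX_D$ above $y\in\sX_D(B)$ is open and closed in $\Isog(y,x_B)$, and Proposition~\ref{PropIsog}(a) applies.

The functor $\CM_x$ does not depend on $D$, and $x$ has level structures for all $D$ by Lang's theorem. Taking $D$ large, we see that $\CM_x$ is covered by open subfunctors which are \'etale over analytifications of schemes. So it is a rigid space. It is separated because it is separated over $\sX_D$ and the diagonal of $\sX_D$ is finite. All these constructions commute with extension of $K$.
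\end{proof}

\section{Comparison with Rapoport--Zink Spaces}\label{SecRZ}

In this section the generic fiber of $\FG$ is reductive. Let $\Fl$ be the affine flag variety of the Weil restriction of $\FG$ from $\BF_\Sigma[\![z]\!]$ to $\BF_q[\![z]\!]$. It is ind-quasi-projective, and it is ind-projective if $\FG$ is parahoric at $\Sigma$; see \cite[Theorem~4.4]{AH21}.

Let $b\in\FG(\hat A_{\Fb}[1/z])$, and let $S$ be an $R$-algebra in which the maximal ideal $\Fm_R$ is nilpotent. Let $\breve\CM_b(S)$ be the set of $\FG$-torsors $\CL$ over $\hat A_S$ with a trivialization $\delta$ over $\hat A_S[1/z]$ such that
\[
\tau:=\delta^{-1}\circ b\circ\sigma^*\delta
\]
is an isomorphism outside $\Gamma$ and is bounded by $Z$. This is a closed ind-subscheme of $\Fl\times\Spf R$. Suppose that the legs pass through pairwise different places, which make up $\Sigma$, and that $Z$ is a product. Then $\breve\CM_b$ is the product of Rapoport--Zink spaces in \cite[7.6]{AH21}, for the inverse bounds. For colliding legs we need the following lemma. Its proof follows \cite{RZ}, \cite{AH14} and \cite[\S\,2]{LH23}.

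\begin{lemma}\label{LemRZ}
$\breve\CM_b$ is a separated formal scheme, locally formally of finite type over $\Spf R$.
\end{lemma}

\begin{proof}
The reduced locus $X(b)$ is an affine Deligne--Lusztig variety. It is a scheme locally of finite type by \cite[Theorem~4.18]{AH14}. Above an affine open $\Spec\bar\CA\subset X(b)$ write $\breve\CM_b=\varinjlim\Spec\CA_m$. Here $\CA_m$ is of finite type over $\Fb$, with nilradical $J_m$ and $\CA_m/J_m=\bar\CA$.

Fix $i$. On $\CA_m/J_m^{q^i}$ the map $\sigma^i$ factors through $\bar\CA$, and $\Fm_R^{q^i}$ vanishes. So the pole orders in $z$ of $\CV(\sigma^{i*}\delta)^{\pm1}$ and $\CV(\tau)^{\pm1}$ are bounded independently of $m$. Iterating $\delta=b\circ\sigma^*\delta\circ\tau^{-1}$ gives the same for $\CV(\delta)^{\pm1}$. Hence all $\Spec\CA_m/J_m^{q^i}$ lie in one quasi-compact subscheme of $\breve\CM_b$, and so in one $\Spec\CA_{m_0}$. Thus the rings $\CA_m/J_m^{q^i}$ are independent of $m\gg0$. By \cite[0, 7.2.7 and 7.2.8]{EGA} their limit over $i$ is a noetherian adic ring. Its formal spectrum is $\varinjlim\Spec\CA_m$. Separatedness is inherited from $\Fl$.
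\end{proof}

Let $\breve\CM_b^\rig$ be the generic fiber of $\breve\CM_b\mathbin{\widehat\times}_{\Fb}\Spf\CO_K$, a separated rigid space over $T$. Locally on $\Spa B$ its $B$-points are the morphisms $\Spf B_0\to\breve\CM_b$, for sufficiently large models $B_0$. Let $\CE_b$ be the boundary datum given by the trivial torsor with Frobenius $b\sigma$.

We use two theorems of Ansch\"utz. Let $\nu\in\Sigma$.
\begin{itemize}
\item[(A1)] Every $\FG_{Q_\nu}$-bundle on the Fargues--Fontaine curve for $Q_\nu$ and $K$ comes from an element of $\FG(\breve Q_\nu)$; see \cite{Ans19} and \cite[Theorem~III.2.2]{FS}.
\item[(A2)] If $\FG$ is parahoric at $\nu$, every $\FG$-torsor on the punctured spectrum of a factor $\CO_K[\![z]\!]$ of $\hat A_{\CO_K}$ above $\nu$ is trivial; see \cite[Theorem~1.1]{Ans22}.
\end{itemize}

\begin{theorem}\label{ThmRZ}
Every boundary datum is isomorphic to some $\CE_b$. There is a natural open immersion $j\colon\breve\CM_b^\rig\into\CM_{\CE_b}$ over $T$ whenever $\CE_b\cong\CE_x$ for some $x\in\sX_D(K)$. It is an isomorphism if $\FG$ is parahoric at $\Sigma$.
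\end{theorem}

\begin{proof}
By pulling back under the powers of $\sigma$, a boundary datum extends to a $\sigma$-equivariant torsor on $\BD_K\smallsetminus\{z=0\}$. The quotient of this space by $\sigma$ is the disjoint union of the Fargues--Fontaine curves for the places in $\Sigma$. So the first assertion is (A1). Now let $\CM:=\CM_{\CE_b}$, which is a rigid space by Proposition~\ref{PropGlue}.

\smallskip\noindent
\emph{Step 1: Construction of $j$.}
For a model $B_0$ let $\CR^+(B_0)\subset\CR_1(B)$ consist of the series with coefficients in $\BF_\Sigma\otimes B_0$. This is the $\pi$-adic completion of $\hat A_{B_0}[1/z]$. A morphism $\Spf B_0\to\breve\CM_b$ gives a torsor $\CL$ over $\hat A_{B_0}$ with a trivialization $\delta$ over $\CR^+(B_0)$.

Let $\iota\in\hat A_R$ be the equation of $\Gamma$ which on each factor $R[\![z]\!]$ is a product of polynomials $z-s_i^*(z)$. It is a unit in $\CR^+(B_0)$, and in $\CR_\theta(B)$ for $\theta$ close to $1$. The maps $\iota^{N_Z}\CV(\tau)^{\pm1}$ have no poles modulo any $\pi^m$. So $\tau$ is defined over $\hat A_{B_0}[1/\iota]$. It is bounded by $Z$, because this closed condition holds modulo every $\pi^m$. By Lemma~\ref{LemOver}, applied to $\CV(\delta)^{\pm1}$, the trivialization $\delta$ is defined over some $\CR_\theta(B)$ with $\theta>1$. Hence it is defined on an annulus. Restricting $(\CL,\tau)$ to $\BD_B$ now gives a point of $\CM(B)$.

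\smallskip\noindent
\emph{Step 2: $j$ is injective on points with values in a finite local $K$-algebra $B$.}
Here $\hat A_{B_0}$ is a product of strictly henselian local rings, so torsors over it are trivial. Two points with the same image are thus given by elements $\delta,\delta'\in\FG(\CR^+(B_0))$ for which $\delta^{-1}\delta'$ extends to $\BD_B$. The coordinates of $\delta^{-1}\delta'$ then contain no negative powers of $z$. So $\delta^{-1}\delta'\in\FG(\hat A_{B_0})$, and the two points agree.

\smallskip\noindent
\emph{Step 3: $j$ is an open immersion.}
Let $B\to\bar B$ be a surjection of finite local $K$-algebras whose kernel has square zero. The Frobenius of $B$ factors through a map $\sigma'\colon\bar B\to B$. Let $(\CL,\tau,\delta)\in\CM(B)$ be a point whose reduction comes from $(\bar\CL,\bar\delta)\colon\Spf\bar B_0\to\breve\CM_b$. We show that it lies in the image of $j$.

Trivialize $\bar\CL$. This trivializes $\sigma^*\CL=\sigma'^*\bar\CL$, so $(\CL,\tau)$ is given by a point $u\in Z(B)$. Its reduction comes from the point of $Z(\bar B_0)$ defined by $(\bar\CL,\bar\tau)$. Since $Z$ is of finite type and $\bar B_0$ is local, $u$ comes from $Z(B_0)$ for a model $B_0$ which maps onto $\bar B_0$. This point of $Z(B_0)$ is a modification $\tau_0$ from the trivial torsor to a torsor $\CL_0$ over $\hat A_{B_0}$. It lifts $(\bar\CL,\bar\tau)$, so $\sigma^*\CL_0=\sigma'^*\bar\CL$ is the trivial torsor. Put $\delta_0:=b\circ\sigma'^*\bar\delta\circ\tau_0^{-1}$. This lifts $\bar\delta$, and hence $\delta_0\circ\tau_0=b\circ\sigma^*\delta_0$. So $(\CL_0,\delta_0)$ is a point of $\breve\CM_b^\rig(B)$. Its image is $(\CL,\tau,\delta)$, because also $\delta=b\circ\sigma'^*\bar\delta\circ\tau^{-1}$.

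Together with Step~2 this shows that $j$ is \'etale. Its diagonal is open and closed, and it contains all $K$-points by Step~2. So $j$ is an \'etale monomorphism, that is, an open immersion.

\smallskip\noindent
\emph{Step 4: In the parahoric case $j$ is surjective on $K$-points.}
Let $(\CL,\tau,\delta)\in\CM(K)$. Forget the Frobenius and glue $\CL$ to the trivial torsor on $U_K(\theta)$ by means of $\delta$. By GAGA we get a torsor on $C_K$ with a trivialization over $\BT_K$. Apply Beauville--Laszlo gluing along $\pi$ to this torsor and to the trivial torsor over the $\pi$-adic completion of $A\otimes\CO_K$. This extends it to the open subscheme $C_K\cup\Spec(A\otimes\CO_K)$ of $C_{\CO_K}$. The complement of the closed points in $\Spec\hat A_{\CO_K}$ maps to this subscheme. By (A2) the pullback of the torsor is trivial.

A trivialization of the pullback trivializes $\CL$ on $\BD_K$. In terms of it, $\delta$ is an element of $\FG(\CR_{\theta'}(K))$ for some $\theta'>1$, because both trivializations are defined over that ring. Both are also defined over $\CR^+(\CO_K)$, so $\delta\in\FG(\CR^+(\CO_K))$. Then $\tau=\delta^{-1}b\,\sigma(\delta)$ has coordinates in $\CR^+(\CO_K)$. After multiplication by a power of $\iota$ they extend to $\BD_K$. Thus $\tau\in\FG(\hat A_{\CO_K}[1/\iota])$. It is bounded by $Z$ over $K$, and hence over $\CO_K$. So $\delta$ defines a morphism $\Spf\CO_K\to\breve\CM_b$ which induces the given point.

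\smallskip\noindent
\emph{Step 5: In the parahoric case $j$ is surjective.}
Consider a morphism $\Spa(K',K'^+)\to\CM$ with $K'$ complete and algebraically closed. By Step~4 over $K'$, its point of rank one comes from a morphism $\Spf\CO_{K'}\to\breve\CM_b$. The closed point of $\Spf\CO_{K'}$ maps into a projective subscheme of $X(b)$. So it extends to the valuation ring $K'^+/\Fm_{K'}$. Choose an affine open $\Spf\CA\subset\breve\CM_b$ which contains the image of this extension. Then $\CA\to\CO_{K'}$ takes values in $K'^+$, and we obtain a morphism $\Spa(K',K'^+)\to\breve\CM_b^\rig$. It lifts the given morphism, because $\CM$ is separated.
\end{proof}

\section{The Uniformization Theorem}\label{SecUnif}

We return to an arbitrary smooth affine $\FG$ with connected fibers. The level $D$ is finite or $\infty$.

\begin{point}\label{PtHecke}
A point of $\sX_\infty(B)$ is a shtuka $y$ with a family $\psi=(\psi_v)_{v\notin\Sigma}$ of isomorphisms onto the trivial shtuka over the rings $\varprojlim_m\BT_B/v^m$. Such a pair has no automorphisms. Over $K$ such families exist by Lang's theorem \cite[Corollary~2.9]{AH14}, and they form a torsor under $\FG(\BO^\Sigma)$. Since $\FG$ is smooth, every $D$-level structure over $K$ lifts to one.

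Fix $(x,\gamma)\in\sX_\infty(K)$. For $g\in\FG(\BA^\Sigma)$, reglue $x$ at the finitely many places where $g$ is not integral. This gives $(x_g,\gamma^g)\in\sX_\infty(K)$ and a quasi-isogeny $q_g\colon x_g\to x$ which is an isomorphism on $\BD_K$ and satisfies $\gamma\circ q_g=g\circ\gamma^g$. The image of $x_g$ in $\sX_D(K)$, together with $q_g$, only depends on $gH_D$. As $q_g$ identifies $\CM_{x_g}$ with $\CM_x$, Proposition~\ref{PropGlue} for the various $x_g$ defines a morphism
\[
\Theta'_x\colon\ Y_{x,D}:=\CM_x\times\FG(\BA^\Sigma)/H_D\ \longrightarrow\ \sX_D .
\]
For connected $B$, its fiber above $y\in\sX_D(B)$ consists of the pairs $(gH_D,f)$ in which $f\in\Isog(y,x_{g,B})(B)$ respects the level structures.

By Proposition~\ref{PropIsog}(c) there is an injective homomorphism $I_x\to\FG(\BA^\Sigma)$, $\eta\mapsto\gamma\eta\gamma^{-1}$. We let $I_x$ act on $\FG(\BA^\Sigma)$ through it. The analytic quasi-isogeny $\eta_g:=q_{\eta g}^{-1}\circ\eta\circ q_g$ satisfies $\gamma^{\eta g}\circ\eta_g=\gamma^g$. So it is an isomorphism at every $v\notin\Sigma$, and it lies in $\Isog(x_g,x_{\eta g})(K)$. Therefore $I_x$ acts on $Y_{x,D}$ over $\sX_D$ by
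\[
\eta\colon\ (y,gH_D,f)\ \longmapsto\ (y,\eta gH_D,\eta_g\circ f).
\]
On the factor $\CM_x$ this is the action through the automorphism of $\CE_x$ which $\eta$ induces by Proposition~\ref{PropIsog}(b).

The same regluing defines the Hecke action of $\FG(\BA^\Sigma)$ on $\sX_\infty$. It commutes with gluing at $\Sigma$. So for $D=\infty$ the morphism $\Theta'_x$ is equivariant, where $\FG(\BA^\Sigma)$ acts on $Y_{x,\infty}$ by right translation.
\end{point}

\begin{lemma}\label{LemFiber}
For $y\in\sX_D(K)$ the map $(gH_D,f)\mapsto q_g\circ f$ is an $I_x$-equivariant bijection from the fiber of $\Theta'_x$ above $y$ onto the set of analytic quasi-isogenies $y\to x$.
\end{lemma}

\begin{proof}
Let $u\colon y\to x$ be an analytic quasi-isogeny. Lift the level structure of $y$ to a family $\psi$. By Proposition~\ref{PropIsog}(c) we have $g:=\gamma\circ u\circ\psi^{-1}\in\FG(\BA^\Sigma)$. Then $f:=q_g^{-1}\circ u$ satisfies $\gamma^g\circ f=\psi$. So $f$ is an isomorphism over $\BT_K$ and respects the level structures.

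Conversely, suppose that $u=q_g\circ f$ for a point $(gH_D,f)$ of the fiber. Then $\psi':=\gamma^g\circ f$ is another lift of the level structure, and $g=\gamma\circ u\circ\psi'^{-1}$. Two lifts differ by an element of $H_D$. So $u$ determines $gH_D$, and hence $f$.
\end{proof}

\begin{theorem}\label{ThmMain}
Let $x$ run through a set of representatives in $\sX_\infty(K)$ of the analytic isogeny classes.
\begin{enumerate}
\item For finite $D$ the morphism $\Theta'_x$ induces an isomorphism
\[
\Theta_x\colon\ \bigl[I_x\backslash\bigl(\CM_x\times\FG(\BA^\Sigma)/H_D\bigr)\bigr]\ \isoto\ \sU_x
\]
onto an open substack $\sU_x\subset\sX_D$ whose $K$-points form the analytic isogeny class of $x$. The $\sU_x$ are pairwise disjoint, and together they contain all $K$-points of $\sX_D$.
\item The morphisms $\Theta'_x$ induce a $\FG(\BA^\Sigma)$-equivariant isomorphism
\[
\coprod_x\ I_x\backslash\bigl(\CM_x\times\FG(\BA^\Sigma)\bigr)\ \isoto\ \sX_\infty
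\]
of functors on rigid spaces over $T$.
\item If $\FG$ has reductive generic fiber and is parahoric at $\Sigma$, then $\CM_x\cong\breve\CM_{b}^\rig$ for any $b$ with $\CE_x\cong\CE_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $Y=Y_{x,D}$. By Proposition~\ref{PropGlue} the morphism $\Theta'_x$ is representable, separated and \'etale. So its image $\sU_x$ is open, and the first projection $Y\times_{\sX_D}Y\to Y$ is a separated \'etale morphism of rigid spaces. Every $\eta\in I_x$ defines a section of this projection, and each section is an open and closed immersion. By Lemma~\ref{LemFiber} every $K$-point of $Y\times_{\sX_D}Y$ lies on exactly one of these sections. Every connected component is open and so contains a $K$-point. Hence it lies in exactly one section. This proves
\[
I_x\times Y\ \isoto\ Y\times_{\sX_D}Y .
\]
So the \'etale surjection $Y\to\sU_x$ is an $I_x$-torsor, and $\Theta_x$ is an isomorphism. Lemma~\ref{LemFiber} describes the $K$-points of $\sU_x$. The intersection of two different $\sU_x$ is open and has no $K$-point, so it is empty.

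\smallskip\noindent
(b) The group $I_x$ acts freely on $\FG(\BA^\Sigma)$. So $I_x\backslash Y_{x,\infty}$ is a disjoint union of copies of $\CM_x$, and for connected $B$ its set of $B$-points is $I_x\backslash Y_{x,\infty}(B)$.

Let $B$ be connected with a $K$-point $p$, and let $y\in\sX_\infty(B)$. For every $x$ and $g$, restriction to $p$ is a bijection
\[
\Isog(y,x_{g,B})(B)\ \isoto\ \Isog(y_p,x_g)(K)
\]
by Proposition~\ref{PropIsog}(d). Compatibility with the level structures is an open and closed condition at each finite level. So it holds over $B$ if and only if it holds at $p$. By Lemma~\ref{LemFiber} the fiber of $Y_{x,\infty}(B)\to\sX_\infty(B)$ above $y$ is therefore the set of analytic quasi-isogenies $y_p\to x$. This set is a single $I_x$-orbit for exactly one $x$, and it is empty for all others. This proves the isomorphism. The equivariance was noted in \ref{PtHecke}.

\smallskip\noindent
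(c) is Theorem~\ref{ThmRZ}.
\end{proof}

\begin{corollary}\label{CorMax}
Let $S$ be a connected rigid space and let $D$ be finite. A morphism $S\to\sX_D$ factors through one of the $\sU_x$ if and only if it lifts to $\sX_\infty$ over some \'etale surjection $S'\to S$.
\end{corollary}

\begin{proof}
If it factors through $\sU_x$, take $S'=S\times_{\sX_D}Y_{x,D}$ and note that $Y_{x,\infty}\to Y_{x,D}$ has a section. Conversely, by Theorem~\ref{ThmMain}(b) the preimages of the $\sU_x$ cover $S'$. So their preimages in $S$ are disjoint open subsets which cover $S$, and one of them equals $S$.
\end{proof}

\begin{remark}\label{RemAH}
In the situation of \cite[Theorem~7.11]{AH21} let $x=x_0\otimes K$ for a shtuka $x_0$ over $\Fb$. Then $\CE_x=\CE_b$, where $b$ is the Frobenius of the local shtukas of $x_0$. If a $\sigma$-module over $\CH_K$ comes from $k(C)$, a non-zero invariant has norm $1$ and equals its own reduction. Together with Lemma~\ref{LemSpread} and \cite[Proposition~7.5]{AH21} this shows that $I_x$ is the quasi-isogeny group $I_{x_0}(Q)$. The morphism $\Theta'_x\circ j$ is the generic fiber of the morphism $\Theta'$ of Arasteh Rad and Hartl, because both replace the local shtukas of a Hecke translate of $x_0$ by $(\CL,\delta)$. Its image consists of points with good reduction.
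\end{remark}

\begin{example}\label{ExBad}
We exhibit infinitely many classes which contain no point with good reduction. Let $C=\BP^1$ with coordinate $w$, let $\Sigma=\{0,\infty\}$, and consider Drinfeld's shtukas of rank $2$ with legs $w=\xi_1$ and $w^{-1}=\xi_2$. For $c\in K$ let $x_c$ be the shtuka with legs $0$ and $\infty$ given by the trivial bundle with
\[
\phi(e_1)=w\,e_1,\qquad\phi(e_2)=c\,e_1+e_2 .
\]
If a shtuka extends over $\CO_K$, its $\sigma$-module over $\CH_K$ has a basis with $|\Phi|=|\Phi^{-1}|=1$. This basis is orthonormal for the canonical norm. So the distance from a vector to a line is always attained. This property only depends on the analytic isogeny class. We claim that it fails for $x_c$ when $|c|>1$.

One computes $\|e_1\|=1$ and $\|e_2\|=|c|^{1/q}$. Moreover
\[
\phi^{-m}e_2=e_2-f_me_1,\qquad f_m:=\sum_{j=1}^mc^{1/q^j}w^{-j},\qquad\|\phi^{-m}e_2\|=r_m:=|c|^{1/q^{m+1}} .
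\]
So $e_2$ has distance at most $1$ from $\CH_Ke_1$. If this distance were attained at $fe_1$, we would have $|f-f_m|\le r_m$ for all $m$. The image of $f$ in $k(w)\otimes_k(K/\CO_K)$ has finite tensor rank. But the image of $f_m$ in $k(w)\otimes_k(K/\{|\cdot|\le r_m\})$ has rank $m$, because the $|c|^{1/q^j}$ are distinct and larger than $r_m$. This contradiction proves the claim.

Now let $x_c$ and $x_{c'}$ be analytically isogenous, with $|c|,|c'|>1$. The two graded pieces are not isomorphic, and each has automorphism group $Q^\times$. So $\alpha c\equiv\alpha'c'$ modulo $(1-w\sigma)\CH_K$ for non-zero polynomials $\alpha=\sum\alpha_jw^{-j}$ and $\alpha'=\sum\alpha'_jw^{-j}$ over $\BF_q$. Since $w^{-j}c\equiv c^{q^j}$, the element $c''=\sum\alpha_jc^{q^j}-\sum\alpha'_jc'^{\,q^j}$ defines a split extension. By the claim $|c''|\le1$. So $\log|c|/\log|c'|$ is an integral power of $q$, and the $x_c$ represent infinitely many classes.

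Drinfeld's stack is smooth over $C^2$. So each open substack $\sU_{x_c}$ also contains points of the generic fiber $\xi_1\xi_2\ne0$. None of its $K$-points has good reduction, and by Theorem~\ref{ThmMain} it is nevertheless uniformized by the generic fiber of a Rapoport--Zink space.
\end{example}

\end{document}
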